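\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title{\bf Existence of Abelian Vortices by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Baptista's Hitchin--Kobayashi correspondence for the abelian gauged linear sigma-model on a compact K\"ahler manifold. The dimension and the weights of the torus action are arbitrary, and pairs with continuous stabilizer are included. The only nonlinear estimate comes from evaluating a Laplacian at a maximum point, and the Leray--Schauder theorem then produces the solution. The argument also recovers Miyatake's theorem on generalized Kazdan--Warner equations, under a weaker hypothesis on the coefficients.
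\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold, let $P\to M$ be a principal bundle for the torus $T^k$, and let this torus act on $\CC^n$ with weights $Q_1,\ldots,Q_n\in\mathbb{Z}^k$. Each weight determines a hermitian line bundle $L_j\to M$. The fields of the abelian gauged linear sigma-model (GLSM) are a connection $A$ on $P$ and a section $\phi=(\phi^1,\ldots,\phi^n)$ of $\oplus_j L_j$. They form a vortex if
\begin{align}
&\bar\partial_A\phi \ = \ 0 \ , \label{v1}\\
&i\Lambda F_A \ + \ e^2\Big(\sum_j |\phi^j|^2\,Q_j \ - \ \tau\Big) \ = \ 0 \ , \label{v2}\\
&F_A^{0,2} \ = \ 0 \ . \label{v3}
\end{align}
Here $\Lambda$ is contraction with $\omega$, and $e^2>0$ and $\tau\in\RR^k$ are constants. Equations \eqref{v1} and \eqref{v3} are invariant under complex gauge transformations $M\to(\CC^\ast)^k$. A Hitchin--Kobayashi correspondence identifies the orbits of these transformations that contain a solution of \eqref{v2}.

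For a single line bundle the problem was solved by Bradlow \cite{Br1}, who reduced it to the scalar equation of Kazdan and Warner \cite{KW}. Scalar equations with exponentials of both signs were treated in \cite{BW, Yu}. For a general torus the answer is due to Baptista \cite[Theorem 3.2]{Bap}: an orbit contains a vortex exactly when a certain vector $\sigma\in\RR^k$ is a strictly positive combination of the weights of the non-zero components of $\phi$. This is the result behind his descriptions of the GLSM moduli spaces. His proof takes its analysis from the general correspondence of Banfield and Mundet i Riera \cite{Ban, MiR}.

The closest earlier work, and the simplest proof known to us, is that of Miyatake \cite{Miy}. He writes \eqref{v2} as a system of Kazdan--Warner type and solves it variationally, in three stages. First, the Jensen and Poincar\'e inequalities and the integrability of $\log|\phi^j|^2$ show that a convex functional controls the $L^2$-norm. Next, following \cite{Br2}, the functional is restricted to a subset of a Sobolev space, and the linearized operator is inverted to show that a constrained minimum is a critical point. Finally, a mean value inequality and higher Sobolev estimates give weak compactness of a minimizing sequence.

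In this article we solve the same system with no functional, no linearization and no integral estimate for the nonlinear equation. Subtracting the solution of a Poisson equation brings the system to the form $\Delta\xi+G(x,\xi)=0$, where $\ip{y}{G(x,y)}$ is bounded below everywhere and tends to infinity with $|y|$ over some open set $U\subseteq M$. A second Poisson equation gives a function $\chi$ such that $\frac12|\xi|^2-\chi$ can attain its maximum only in $U$. At such a point the equation bounds $|\xi|$, so $\xi$ is bounded everywhere.

The ingredients of this argument are classical. Solutions of Poisson equations serve as barriers in the scalar theory \cite{KW}; two of them are used in \cite{Yu} to build upper and lower solutions. The study of $|\xi|^2$ under a sign condition on $\ip{y}{G}$ goes back at least to Hartman's work on systems of ordinary differential equations \cite{Har}. The Laplacian of $|\xi|^2$ also appears in \cite{Miy}, where it converts an $L^2$-bound into a uniform one. Our contribution is to observe that, combined as above, these devices give the uniform bound directly.

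Section 2 contains all the analysis. In Section 3 we state the correspondence and deduce it from Section 2. For completeness we also recall there why the condition on $\sigma$ agrees with $\tau$-stability. An elementary fact about cones is proved in the Appendix.

\section{Elliptic systems on compact manifolds}

\subsection{General existence result}

In this section $M$ is any compact connected Riemannian manifold without boundary. The Laplacian is $\Delta=\dd^\ast\dd$, so $\Delta f\geq0$ at a maximum point of $f$. It acts componentwise on vector-valued functions. We use three textbook facts.

\begin{itemize}
\item[{\bf (F1)}] If $f$ is smooth and $\int_M f=0$, then $\Delta v=f$ has a smooth solution \cite[Ch.~4]{Aub}.

\item[{\bf (F2)}] For each integer $r\geq0$, the operator $(\Delta+1)^{-1}$ is bounded from $C^r(M)$ to $C^{r+1}(M)$. This is the linear $W^{r+2,p}$-estimate, with $p>\dim M$, followed by the Sobolev embedding \cite[Ch.~7 and 9]{GT}.

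\item[{\bf (F3)}] (Leray--Schauder \cite[Theorem 11.3]{GT}.) Let $T$ be a continuous map of a Banach space to itself that sends bounded sets to relatively compact sets. If the solutions of $\xi=t\,T\xi$, for $0\leq t\leq1$, form a bounded set, then $T$ has a fixed point.
\end{itemize}

\begin{proposition}\label{general}
Let $S$ be a finite-dimensional euclidean space and let $G:M\times S\to S$ be smooth. Suppose that there are a constant $B\geq0$ and a non-empty open set $U\subseteq M$ such that:
\begin{itemize}
\item[{\bf (i)}] $\ip{y}{G(x,y)}\geq-B$ for all $(x,y)\in M\times S$;
\item[{\bf (ii)}] $\ip{y}{G(x,y)}\to+\infty$ as $|y|\to\infty$, uniformly for $x\in U$.
\end{itemize}
Then the equation $\Delta\xi+G(x,\xi)=0$ has a smooth solution $\xi:M\to S$.
\end{proposition}

\begin{proof}
On $C^0(M,S)$ define $T\xi=(\Delta+1)^{-1}\big(\xi-G(\cdot\,,\xi)\big)$. By (F2) and the Arzel\`a--Ascoli theorem, $T$ is continuous and sends bounded sets to relatively compact sets. If $\xi=t\,T\xi$ with $0\leq t\leq1$, then $\xi$ is smooth, by repeated use of (F2), and
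\begin{equation}\label{homotopy}
\Delta\xi \ + \ (1-t)\,\xi \ + \ t\,G(x,\xi) \ = \ 0 \ .
\end{equation}
For $t=1$ this is the desired equation. By (F3) it suffices to bound the solutions of \eqref{homotopy} uniformly.

The function $h(x,y)=\min\{|y|^2,\ip{y}{G(x,y)}\}$ still has properties (i) and (ii), and \eqref{homotopy} gives
\[
\tfrac12\,\Delta|\xi|^2 \ = \ \ip{\xi}{\Delta\xi}-|\dd\xi|^2 \ \leq \ -\,h(x,\xi) \ .
\]
Modify the constant function $B+1$ smoothly inside $U$ so that its integral becomes zero. Then (F1) provides a smooth function $\chi$, independent of $\xi$ and $t$, with $\Delta\chi=B+1$ on $M\setminus U$.

Let $p$ be a maximum point of $\frac12|\xi|^2-\chi$. The Laplacian of this function is non-negative at $p$, so
\begin{equation}\label{key}
h(p,\xi(p)) \ \leq \ -\,\Delta\chi(p) \ .
\end{equation}
Since $h\geq-B$, the point $p$ must lie in $U$. The right-hand side of \eqref{key} is at most $\max|\Delta\chi|$, so (ii) gives $|\xi(p)|\leq R$ for a constant $R$ independent of $\xi$ and $t$. By the choice of $p$,
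\[
|\xi|^2 \ \leq \ R^2+2\,(\max\chi-\min\chi) \qquad \text{on all of } M \ . \qedhere
\]
\end{proof}

\subsection{Case of exponential terms}

Let $\{Q_j:j\in I\}$ be a finite family of vectors in $\RR^k$, with span $S$. Given smooth functions $a_j:M\to[0,\infty)$ and $w:M\to\RR^k$, consider the system
\begin{equation}\label{system}
\Delta u \ + \ \sum_{j\in I} a_j\,\exp\ip{Q_j}{u}\;Q_j \ = \ w
\end{equation}
for a map $u:M\to\RR^k$. Empty sums are understood to be zero.

\begin{proposition}\label{exponential}
Assume that there is a point of $M$ at which all the $a_j$ are positive. Then \eqref{system} has a smooth solution if and only if
\begin{equation}\label{positive}
\int_M w \ = \ \sum_{j\in I}\lambda^j\,Q_j \qquad\text{for some numbers } \lambda^j>0 \ .
\end{equation}
The solution is unique up to the addition of a constant in $S^\perp$.
\end{proposition}

\begin{proof}
Integrating \eqref{system} shows that \eqref{positive} is necessary. Conversely, assume \eqref{positive} and put $c_j=\lambda^j/\int_M a_j>0$. By (F1) there is a smooth $v:M\to\RR^k$ with
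\[
\Delta v \ = \ w-\sum_{j\in I}c_j\,a_j\,Q_j \ .
\]
Write $b_j=\exp\ip{Q_j}{v}$. For $\xi:M\to S$, the map $u=v+\xi$ solves \eqref{system} precisely when $\Delta\xi+G(x,\xi)=0$, where
\[
G(x,y) \ = \ \sum_{j\in I}a_j(x)\,\big(b_j(x)\exp\ip{Q_j}{y}-c_j\big)\,Q_j \ \in \ S \ .
\]
We check the hypotheses of Proposition \ref{general}. Setting $s_j=\ip{Q_j}{y}$, we have
\begin{equation}\label{pairing}
\ip{y}{G(x,y)} \ = \ \sum_{j\in I}a_j(x)\;s_j\,\big(b_j(x)\exp s_j-c_j\big) \ .
\end{equation}
The function $b_j$ lies between two positive constants, and $c_j>0$. Hence $s\,(b_j(x)\exp s-c_j)$ tends to $+\infty$ both as $s\to+\infty$ and as $s\to-\infty$, uniformly in $x$. In particular it is bounded below. So every term of \eqref{pairing} is bounded below, which proves (i). For (ii), choose a non-empty open set $U$ on which all the $a_j$ exceed a positive constant. Since the $Q_j$ span $S$, the number $\max_j|s_j|$ tends to infinity as $|y|\to\infty$ in $S$. Thus the largest term of \eqref{pairing} tends to $+\infty$ uniformly on $U$, while the others remain bounded below. This proves (ii), and with it existence.

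If $u$ and $u'$ are two solutions, subtract their equations, pair with $u-u'$ and integrate:
\[
\int_M|\dd(u-u')|^2 \ + \ \sum_{j\in I}\int_M a_j\,\big(\exp\ip{Q_j}{u}-\exp\ip{Q_j}{u'}\big)\,\ip{Q_j}{u-u'} \ = \ 0 \ .
\]
Every integrand is non-negative, so all of them vanish. Therefore $u-u'$ is constant and orthogonal to each $Q_j$. Conversely, adding a constant in $S^\perp$ to $u$ does not affect \eqref{system}.
\end{proof}

\begin{remark}
Miyatake \cite[Theorem 1]{Miy} proves this statement assuming that each $a_j$ vanishes only on a set of measure zero and that $\log a_j$ is integrable. The first assumption already implies ours, so the second can be dropped. The necessity and uniqueness arguments above are the usual ones, and are essentially those of \cite{Miy}.
\end{remark}

\section{Vortices in the abelian GLSM}

\subsection{Main result}

We return to the setting of the Introduction. A complex gauge transformation $g=(g_1,\ldots,g_k):M\to(\CC^\ast)^k$ acts by
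\begin{equation}\label{action}
g(A) \ = \ A-g^{-1}\bar\partial g+\bar g^{-1}\partial\bar g \ , \qquad\quad
g(\phi)^j \ = \ \Big(\prod_{a=1}^k g_a^{\,Q_j^a}\Big)\,\phi^j \ ,
\end{equation}
where the first formula is read componentwise. Define
\begin{equation}\label{sigma}
\sigma \ := \ \tau\,{\rm Vol}\,M \ - \ \frac{1}{e^2}\int_M i\Lambda F_A \ \in \ \RR^k \ ,
\end{equation}
the integral being taken with the Riemannian volume form. By Chern--Weil theory $\sigma$ does not depend on $A$.

For a section $\phi$, let $I_\phi$ be the set of indices $j$ with $\phi^j\not\equiv0$. The weights $\{Q_j:j\in I_\phi\}$ span a subspace $S_\phi\subseteq\RR^k$, and their non-negative combinations form a cone $\cone_\phi\subseteq S_\phi$. The interior of this cone is always taken relative to $S_\phi$. For $\phi\equiv0$, both the cone and its interior are $\{0\}$.

\begin{theorem}[{Baptista \cite[Theorem 3.2]{Bap}}]\label{main}
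Suppose that $(A,\phi)$ satisfies \eqref{v1} and \eqref{v3}. Its orbit under complex gauge transformations contains a solution of \eqref{v1}--\eqref{v3} if and only if $\sigma$ is an interior point of $\cone_\phi$. Any two transformations that take $(A,\phi)$ to a solution differ by the product of a $T^k$-valued gauge transformation and a constant in $\exp(S_\phi^\perp)\subseteq\RR_+^k$. Every vortex arises by this construction.
\end{theorem}

\begin{proof}
The action \eqref{action} preserves \eqref{v1} and \eqref{v3}, and $T^k$-valued transformations also preserve \eqref{v2}. Every $g$ is uniquely the product of a $T^k$-valued transformation and a transformation $\exp(u/2)$ with $u:M\to\RR^k$. So we only have to determine the $u$ for which $\exp(u/2)$ takes $(A,\phi)$ to a solution of \eqref{v2}.

This transformation multiplies $|\phi^j|^2$ by $\exp\ip{Q_j}{u}$ and replaces $F_A$ by $F_A-\partial\bar\partial u$. By the K\"ahler identity $\Delta u=-2i\Lambda\partial\bar\partial u$, equation \eqref{v2} for the transformed pair is exactly \eqref{system}, with
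\[
I \ = \ I_\phi \ , \qquad a_j \ = \ 2e^2\,|\phi^j|^2 \ , \qquad w \ = \ 2\,(e^2\tau-i\Lambda F_A) \ .
\]
By \eqref{v1} and \eqref{v3}, each $\phi^j$ with $j\in I_\phi$ is a non-zero holomorphic section of a holomorphic line bundle. As $M$ is connected, its zero set is closed and nowhere dense. Hence there is a point at which all the $a_j$ are positive, and Proposition \ref{exponential} applies.

Since $\int_M w=2e^2\sigma$, a solution $u$ exists if and only if $\sigma$ is a strictly positive combination of the weights $\{Q_j:j\in I_\phi\}$. By Lemma \ref{cones} this means that $\sigma$ is interior to $\cone_\phi$. The solution is unique up to a constant in $S_\phi^\perp$, which is the stated uniqueness of $g$. Finally, any vortex is obtained from itself by taking $g=1$.
\end{proof}

\subsection{Relation with stability}

The proof of Theorem \ref{main} made no use of stability. Baptista also expresses the criterion in the language of \cite{MiR}, and we recall his computation for completeness. The definitions take the following form for the GLSM \cite[Section 3.1]{Bap}. A pair is \emph{simple} if its stabilizer under $T^k$-valued gauge transformations is discrete. It is \emph{$\tau$-stable} if
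\begin{equation}\label{stable}
\int_M\Big(-\ip{v}{i\Lambda F_A}+2e^2\,\lambda(\phi,v)\Big) \ > \ 0 \qquad\text{for all } v\in\RR^k\setminus\{0\} \ ,
\end{equation}
where the maximal weight $\lambda$ of the moment map is given by
\[
2\,\lambda(z,v) \ = \ \lim_{t\to+\infty}\Big(\ip{\tau}{v}-\sum_j\ip{Q_j}{v}\,|z^j|^2\exp\big(-2t\ip{Q_j}{v}\big)\Big) \ .
\]

\begin{proposition}[{Baptista \cite[Theorem 3.3]{Bap}}]
A pair $(A,\phi)$ satisfying \eqref{v1} and \eqref{v3} is simple exactly when $S_\phi=\RR^k$. In that case it is $\tau$-stable exactly when $\sigma$ is an interior point of $\cone_\phi$.
\end{proposition}

\begin{proof}
A $T^k$-valued transformation that fixes $A$ is constant. The constants that also fix $\phi$ form a closed subgroup of $T^k$ with Lie algebra $iS_\phi^\perp$. This gives the first assertion.

If $\ip{Q_j}{v}<0$ for some $j\in I_\phi$, the integral in \eqref{stable} is $+\infty$. Otherwise it equals $e^2\ip{\sigma}{v}$. So stability says that $\ip{\sigma}{v}>0$ for every $v\neq0$ that pairs non-negatively with $\cone_\phi$. Now let $S_\phi=\RR^k$. An interior point $\sigma$ has this property, because $\sigma-\epsilon v\in\cone_\phi$ for small $\epsilon>0$. If $\sigma$ is not interior, the separating hyperplane theorem gives $v\neq0$ with $\ip{\sigma}{v}\leq\ip{y}{v}$ for all $y\in\cone_\phi$. As $\cone_\phi$ is a cone containing $0$, this $v$ pairs non-negatively with it and satisfies $\ip{\sigma}{v}\leq0$.
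\end{proof}

\appendix

\section{Auxiliary lemma}

The following standard fact also appears in the appendix of \cite{Bap}.

\begin{lemma}\label{cones}
Let $\{Q_j:j\in I\}$ be a finite family of vectors, with span $S$, and let $\cone$ be the cone of their non-negative combinations. The interior of $\cone$ in $S$ consists of the combinations whose coefficients are all strictly positive.
\end{lemma}

\begin{proof}
The linear map $\RR^I\to S$, $\lambda\mapsto\sum_j\lambda^jQ_j$, is surjective and hence open. It therefore sends the open positive orthant into the interior of $\cone$. Conversely, if $\sigma$ is interior, then $\sigma-\epsilon\sum_jQ_j\in\cone$ for some $\epsilon>0$, so $\sigma$ is a combination with all coefficients at least $\epsilon$.
\end{proof}

\end{document}
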